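\documentclass[12pt]{article}
\title{Definably compact groups in $P$-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Msh}{\mathbb{M}^{\mathrm{Sh}}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
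\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
  Let $T$ be a $P$-minimal expansion of the theory of a $p$-adic field
  $K$.  We prove Johnson's modified Onshuus-Pillay conjecture: every
  $n$-dimensional definable group has a compactly dominated open
  subgroup $H$, defined over the same model, such that $H/H^{00}$ is
  an $n$-dimensional Lie group over $K$.  We then give a global
  version for definably compact groups.  Such a group $G$ is itself
  compactly dominated.  It has an open normal subgroup $H$, canonical
  up to commensurability, such that $G/H$ is definable in Presburger
  arithmetic and $H/H^{00}$ is a $p$-adic Lie group of dimension
  $n[K:\Qq_p]$ which embeds in $G/G^{00}$.  The main tool is a
  counting function, satisfying Fubini's theorem, which exists in
  every $P$-minimal theory.
\end{abstract}

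\section{Introduction}
Definably compact groups in o-minimal expansions of real closed fields
are governed by compact real Lie groups.  If $G$ is such a group, then
$G/G^{00}$ is a Lie group of dimension $\dim(G)$, as conjectured by
Pillay \cite{conjecture} and proved by Hrushovski, Peterzil, and
Pillay \cite{HPP}.  Moreover $G$ is \emph{compactly dominated}
\cite{HPP2}: given a definable $D \subseteq G$, Haar-almost every
coset of $G^{00}$ lies inside $D$ or outside $D$.

The $p$-adic counterpart of o-minimality is the \emph{$P$-minimality}
of Haskell and Macpherson \cite{p-min}.  Fix a finite extension $K$ of
$\Qq_p$.  A theory $T$ expanding $\Th(K)$ is $P$-minimal if its models
have no definable sets in one variable beyond those of the pure field.
Onshuus and Pillay \cite{O-P} proposed a version of Pillay's
conjecture for these theories, in which $G$ is replaced by a suitable
open subgroup $H$ and $H/H^{00}$ is a Lie group over $K$.

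Johnson \cite{J} proved their conjecture by taking $H$ to be an
infinitesimal ball around the identity.  He pointed out two
shortcomings of this solution.  The subgroup $H$ needs new parameters,
and it is so small that $H/H^{00}$ records nothing about $G$ except
its dimension.  He therefore posed a modified conjecture, in which $H$
must be defined over the same model as $G$.  Here we prove the
modified conjecture.  For definably compact $G$ we go further: we find
a canonical large $H$, and determine what remains of $G$ after
dividing by it.

\subsection{Statement of results}
Let $\Mm$ be a monster model of a $P$-minimal expansion $T$ of
$\Th(K)$, with value group $\Gamma$, and let $M \prec \Mm$ be a small
model.  Our first result is Conjecture~1.5 of \cite{J}.

\begin{theorem} \label{thm-local}
  Every $n$-dimensional $M$-definable group $G$ has an $n$-dimensional
  $M$-definable open subgroup $H$ such that $H$ is compactly dominated
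  and $H/H^{00}$ is isomorphic to an $n$-dimensional Lie group over
  $K$.
\end{theorem}

This was known when $K = \Qq_p$ and when $T$ is the pure theory
$\Th(K)$; in the remaining cases one had only a Lie group over $\Qq_p$
\cite[Theorems~1.6, 1.7]{J}.

The next two results concern $G$ itself.  Topological terms refer to
the canonical group topology, which is recalled in
Section~\ref{sec-small}.

\begin{theorem} \label{thm-fsg}
  For a definable group $G$, the following are equivalent: $G$ is
  definably compact; $G$ has finitely satisfiable generics (fsg); $G$
  is compactly dominated.
\end{theorem}

For the pure theory $\Th(\Qq_p)$ this is due to Onshuus and Pillay
\cite{O-P} when $G$ is defined over $\Qq_p$, and to Johnson
\cite{J-fsg} in general.  Both proofs use Haar measure in the standard
model.  A general $P$-minimal theory has no model with underlying
field $K$, so that method is unavailable.

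Call an interpretable set \emph{$\Gamma$-internal} if it has a
definable injection into some $\Gamma^k$.

\begin{theorem} \label{thm-main}
  Let $G$ be a definably compact $M$-definable group of dimension $n$.
  Then $G$ has an $M$-definable open normal subgroup $H$ with the
  following properties.
  \begin{enumerate}
  \item $G/H$ is definably isomorphic to a bounded group definable in
    $(\Gamma,+,<)$.  In particular, it is virtually abelian.
  \item $H$ is compactly dominated, and $H/H^{00}$ is a Lie group over
    $\Qq_p$ of dimension $n[K:\Qq_p]$.
  \item $G^{00} \cap H = H^{00}$.  Thus there is an exact sequence of
    compact groups
    \begin{equation*}
      1 \to H/H^{00} \to G/G^{00} \to (G/H)/(G/H)^{00} \to 1.
    \end{equation*}
  \item Every definable subgroup $H'$ with $G/H'$ $\Gamma$-internal
    contains a finite index subgroup of $H$.  Together with (1), this
    determines $H$ up to commensurability.
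  \item If $T$ has definable Skolem functions, then $H/H^{00}$ is
    isomorphic to an $n$-dimensional Lie group over $K$.
  \end{enumerate}
\end{theorem}

As far as we know, Theorem~\ref{thm-main} is new even for
$\Th(\Qq_p)$.  The closest earlier results in that theory are the
analysis of elliptic curves in \cite{O-P} and Acosta L\'opez's
classification of one-dimensional groups \cite{acosta}.  The theorem
complements the decomposition of Pillay, Yao, and Zhang \cite{PYZ},
which reduces definably amenable groups in $\Th(\Qq_p)$ to dfg groups
and definably compact groups.  It also resembles the decomposition of
abelian groups in algebraically closed valued fields by Hrushovski and
Rideau-Kikuchi \cite{HR}.

\subsection{The limits of Theorem~\ref{thm-main}}
One cannot always take $H = G$, as Onshuus and Pillay observed for
elliptic curves.  For a simple example, let $v(t)$ be positive and
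infinite, and let $G$ be $\{x : 0 \le v(x) < v(t)\}$ under
multiplication modulo $t$.  Then $H$ is the group of units, $G/H$ is
the interval $[0,v(t))$ under addition modulo $v(t)$, and $G/G^{00}$
maps onto a circle.

Part (5) applies to $\Th(K)$ and to its subanalytic expansion, and it
is unnecessary when $K = \Qq_p$.  However, $P$-minimal theories
without definable Skolem functions exist \cite{CN}, and we do not know
whether (5) holds for them when $K \ne \Qq_p$.  No other statement
above needs Skolem functions.

\subsection{The proofs}
The proof of Theorem~\ref{thm-local}, in Section~\ref{sec-local}, is
short and independent of the later sections.  The standard part map
induces a structure on $K$ which is again $P$-minimal.  We apply
Johnson's generic differentiability theorem inside that structure, and
finish with a theorem of Gl\"ockner on $C^1$ groups.

The other two theorems rest on Section~\ref{sec-count}, where we
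assign nonstandard cardinalities to bounded discrete sets.  Counting
one coordinate at a time is easy.  The difficulty is to show that the
order of the coordinates is irrelevant.  The point is that a count
depends only on parameters from $\Gamma$, so one can use induction in
nonstandard arithmetic to pass from points to large boxes.

Counting gives Theorem~\ref{thm-fsg} in Section~\ref{sec-fsg}.  In
Section~\ref{sec-H} we find a large subset of $G$ whose measure takes
only rational values, and obtain $H$ as an approximate stabilizer of
it.  In Section~\ref{sec-lie} we compute the measure of the set of
$p^k$th powers in $H$ and apply Lazard's theory.
Section~\ref{sec-end} treats Lie groups over $K$ and assembles
Theorem~\ref{thm-main}.

\subsection{Conventions}
Parameters are allowed in definitions.  Definable groups live in
powers of $\Mm$, but we also speak of definable subsets of, and maps
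between, interpretable sets.  We put $d = [K:\Qq_p]$ and $e = v(p)$,
and let $q$ be the size of the residue field, so $q^e = p^d$.  The
valuation ring of $\Mm$ is $\Oo$.  An element of $\Gamma$ is
\emph{finite} if it lies in $\Zz$.  For a vector or matrix, $v$ is the
least valuation of an entry.  The ball $B_\gamma(a) = \{x : v(x-a) \ge
\gamma\}$ has \emph{radius} $\gamma$.  A ball in one variable is the
union of its $q$ \emph{children}, of radius one higher.  A group law
is written $\star$ when field operations appear in the same formula,
and by juxtaposition otherwise.  We put $c_g(y) = gyg^{-1}$.

\section{Background}

\subsection{Definable sets}
A function $f$ has \emph{strict derivative} $A$ at $a$ if, for every
$\beta \in \Gamma$,
\[ v(f(x) - f(y) - A(x-y)) \ge v(x-y) + \beta \]
for all $x,y$ near $a$.  A definable topological space is
\emph{definably compact} if every downward directed definable family
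of non-empty closed sets has non-empty intersection.

\begin{fact} \label{basics}
  The following hold in any $P$-minimal theory.
  \begin{enumerate}
  \item \label{b-nip} $T$ and $T^{\mathrm{eq}}$ are NIP and distal
    \textup{(\cite[Remarks~7.5, 7.6]{J}, \cite[Chapter~9]{simon})}.
  \item \label{b-dim} Dimension is additive in definable fibrations,
    and $\exists^\infty$ is eliminated.  A definable subset of $\Mm^n$
    has interior if its dimension is $n$, and is nowhere dense
    otherwise.  Every definable set is a finite union of sets
    definably homeomorphic to open subsets of various $\Mm^r$.  One
    can definably choose a point in each finite class of a definable
    equivalence relation on a subset of $\Mm^n$ \cite{p-min,CDL}.
  \item \label{b-cell} Every definable subset of $\Mm$ is a finite
    union of \emph{cells}
    \[ \{x : \gamma_1 < v(x-c) < \gamma_2, ~ x - c \in bP_m\}, \]
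    where $P_m$ is the group of non-zero $m$th powers and either
    inequality may be omitted \cite[Fact~4.1]{J}.  By compactness, in
    a definable family the number of cells can be bounded and the
    exponent $m$ can be fixed.
  \item \label{b-gamma} Every definable subset of $\Gamma^k$ is
    definable in $(\Gamma,+,<)$ \cite[Theorem~6]{cluckers}.
  \item \label{b-compact} Closed bounded definable subsets of $\Mm^n$
    are definably compact, and locally constant definable functions
    from them to $\Gamma$ are bounded
    \textup{(\cite{CD}, \cite[\S 2]{J})}.
  \item \label{b-diff} A definable function on a non-empty open set is
    strictly differentiable on a dense open subset
    \cite[Theorem~5.15]{J}.
  \item \label{b-contract} If $B$ is a ball around $0$ and $h : B \to
    B$ is definable with $v(h(x)-h(y)) > v(x-y)$ for $x \ne y$, then
    $x \mapsto x - h(x)$ is a bijection of $B$ \cite[Lemma~5.16]{J}.
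  \end{enumerate}
\end{fact}

Order $\Gamma$ as $0, 1, -1, 2, -2, \ldots$ and $\Gamma^k$
lexicographically.  By (\ref{b-gamma}), every non-empty definable
subset of $\Gamma^k$ has a first element.  We use this to make
definable choices in $\Gamma^k$.

\subsection{Measures}
A \emph{measure} on an interpretable set $Y$ is a finitely additive
probability measure on its definable subsets.  Write $\Av(\bar a;D)$
for the proportion of entries of a tuple $\bar a$ which lie in $D$.  A
measure $\mu$ is \emph{generically stable} exactly when, for every
definable family $\{D_z\}$ and every $\epsilon > 0$, there is a finite
tuple $\bar a$ with
\begin{equation} \label{approx}
  |\mu(D_z) - \Av(\bar a;D_z)| \le \epsilon \quad \text{for all } z
\end{equation}
\cite[Theorem~7.29]{simon}.  In that case $\mu(D_z)$ is a continuous
function of the type of $z$ over some small model.

\begin{fact} \label{fsg-facts}
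  Let $G$ be an interpretable group and $\pi : G \to G/G^{00}$ the
  quotient map.
  \begin{enumerate}
  \item $G$ is fsg iff it has a generically stable left-invariant
    measure, iff it is compactly dominated \cite[Remark~7.7]{J}.
  \item In this case $G$ has a unique left-invariant measure $\mu_G$.
    For definable $D$, the number $\mu_G(D)$ is the Haar measure of
    $\pi(D)$, and $\pi(D) \cap \pi(G \setminus D)$ is null
    \cite[Propositions~8.32, 8.38]{simon}.
  \item An extension of one fsg group by another is fsg
    \cite[Proposition~4.5]{HPP}.
  \end{enumerate}
\end{fact}

It follows that $\mu_G$ is right-invariant, and that $\mu_G(D \sd Dg)
= 0$ for $g \in G^{00}$.  If $\mu_G(D) > 0$, then $\pi(D)$ has
interior, $D$ contains a coset of $G^{00}$, and finitely many left
translates of $D$ cover $G$.

In any interpretable group $G$, a definable subgroup has finite index
iff it contains $G^{00}$.  If $G$ is $M$-definable, then so is every
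such subgroup, because $\Aut(\Mm/M)$ fixes each coset of $G^{00}$.

\subsection{Small subgroups} \label{sec-small}
Say that an $n$-dimensional group $G$ is in \emph{standard form} if $G
\subseteq \Mm^n$, the identity is $0$ and is interior to $G$, and
$\star$ is strictly differentiable near $(0,0)$.  We then write
$N_\gamma$ for $B_\gamma(0) \subseteq \Mm^n$.

\begin{fact}[{\cite[Lemmas~8.1, 8.3, 8.4, Theorem~5.19, Proposition~7.8]{J}}] \label{small}
  Every $M$-definable group is $M$-definably isomorphic to one in
  standard form.  For such a group there is $\gamma_0 \in \Gamma_M$,
  which can be increased at will, with the following properties.
  \begin{enumerate}
  \item $N_{\gamma_0}$ is a subgroup on which multiplication and
    inversion are strictly differentiable.  For $a,a',b,b' \in
    N_{\gamma_0}$,
    \begin{equation} \label{add}
      v\big(a \star b - a' \star b' - (a-a') - (b-b')\big) \ge
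      \min(v(a-a'),v(b-b')) + 2e.
    \end{equation}
  \item For $\delta \ge \gamma_0$, the ball $N_\delta$ is a normal
    subgroup of $N_{\gamma_0}$, and its cosets there are the balls of
    radius $\delta$.
  \item For $\delta \ge \gamma_0$, the group $N_\delta$ is fsg, and
    $N_\delta^{00} = \bigcap_{k \in \Nn} N_{\delta+k}$.
  \end{enumerate}
\end{fact}

Two $n$-dimensional subgroups of $G$ have $n$-dimensional
intersection, and an $n$-dimensional subgroup of $N_{\gamma_0}$
contains a ball.  So a definable subgroup has dimension $n$ iff it
contains some $N_\delta$.  The left cosets of the $N_\delta$ are
therefore a basis for a group topology on $G$ which does not depend on
the coordinates.  This is the canonical topology introduced by Pillay
\cite{pillay-Qp}.

\section{The modified Onshuus-Pillay conjecture} \label{sec-local}
Let $\Msh$ be the expansion of $\Mm$ by all externally definable sets.
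By a theorem of Shelah, every set definable in $\Msh$ is externally
definable \cite[Proposition~3.23]{simon}.  The convex subgroup $\Zz
\subseteq \Gamma$ is externally definable.  Hence so is the ring of
\emph{finite} elements of $\Mm$, those $x$ with $v(x) \ge -k$ for some
$k \in \Nn$.  The residue map of this ring is the standard part map
$\st$, with values in $K$.  Let $\Kk$ be the structure on $K$ induced
by $\Msh$.

Simon and Walsberg \cite{SW} considered this structure for dp-minimal
fields, and showed that its definable subsets of $K$ are
semialgebraic.  We need that statement uniformly in families.

\begin{lemma} \label{K-pmin}
  The theory of $\Kk$ is $P$-minimal.
\end{lemma}
\begin{proof}
  Let $\{X_b\}$ be a $\Kk$-definable family of subsets of $K$.  There
  is a formula $\phi(x,y)$ with parameters in some $\Mm' \succ \Mm$
  such that, for finite $x, y$ from $\Mm$, it holds iff $\st(x) \in
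  X_{\st(y)}$.  Take $s$ and $m$ such that every $\phi(\Mm',y)$ is a
  union of at most $s$ cells of exponent $m$.

  Consider one of these cells, with center $c$, and let $x$ be finite.
  If $c$ is not finite, then the valuation of $x-c$ and its class
  modulo $P_m$ are independent of $x$.  If $c$ is finite and $\st(x)
  \ne \st(c)$, then they agree with those of $\st(x) - \st(c)$.  Thus
  $X_b$ differs in at most $s$ points from a union of at most $s$
  cells of exponent $m$ in $K$.  So a single ring formula defines all
  the $X_b$, and this transfers to every model of $\Th(\Kk)$.
\end{proof}

\begin{fact}[{Gl\"ockner \cite[Theorem~A]{glockner}}] \label{glockner}
  A finite-dimensional $C^1$ Lie group over $K$ has a compatible
  $K$-analytic Lie group structure.  Here $C^1$ is equivalent to
  strictly differentiable over $K$ at every point.
\end{fact}

\begin{lemma} \label{K-lie}
  Let $P \subseteq K^r$ be open, and let $\star$ be a $\Kk$-definable
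  operation making $P$ a topological group.  Then some open subgroup
  of $P$ is an $r$-dimensional Lie group over $K$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{K-pmin}, we may apply \cite[Lemma~8.3]{J} to
  $\Th(\Kk)$.  It gives $a \in P$ such that the group law $x \star
  a^{-1} \star y$ is strictly differentiable near $(a,a)$.  The map $x
  \mapsto a \star x$ is an isomorphism of topological groups from the
  old law to the new one.  Moving $a$ to the origin, we may assume
  that $P$ is in standard form.  By Fact~\ref{small}(1), a small ball
  is a subgroup with strictly differentiable operations.  Now use
  Fact~\ref{glockner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
  Put $G$ in standard form over $M$, and rescale so that $N =
  N_{\gamma_0}$ is $\Oo^n$.  By Fact~\ref{small}(2,3), the map $\st$
  identifies $N/N^{00}$ with $\Oo_K^n$ as a topological space.  The
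  induced group law is $\Kk$-definable.  Lemma~\ref{K-lie} gives an
  open subgroup which is an $n$-dimensional Lie group over $K$.  Its
  preimage $H$ is a definable subgroup of finite index in $N$.  Hence
  $H$ is $M$-definable, $H^{00} = N^{00}$, and $H$ inherits compact
  domination from $N$.
\end{proof}

\section{Counting} \label{sec-count}

\subsection{Constructible functions}
By Robinson's joint consistency theorem, after enlarging $\Mm$ we can
put a multiplication on $\Gamma$ so that $(\Gamma,+,\cdot,<)$ is
elementarily equivalent to $\Zz$.  (Let $\Mm$ be the reduct of a large
special model of the joint theory.)  Enlarging $\Mm$ does not affect
the theorems to be proved.

We do \emph{not} add this multiplication to the language.  The word
``definable'' still refers to $T$, and sets definable with parameters
in the ring $\Gamma$ are called \emph{arithmetic}.  Let $\Qq^*$ be the
fraction field of $\Gamma$.  The function $q^\gamma$ is arithmetic,
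and arithmetic functions can be summed arithmetically over bounded
arithmetic sets.

\begin{definition}
  A function $f : X \to \Qq^*$ on an interpretable set is
  \emph{constructible} if $f = F \circ \rho$ with $\rho : X \to
  \Gamma^k$ definable and $F$ arithmetic.
\end{definition}

Constructible functions form a $\Qq^*$-algebra.  They are a coarse
analogue of the constructible functions of $p$-adic integration, which
Cubides Kovacsics and Leenknegt \cite{CL} studied for $P$-minimal
structures on the field $K$ itself.

\begin{lemma} \label{induction}
  Let $f : X \to \Qq^*$ be constructible, let $E \subseteq \Qq^*$ be
  arithmetic, and let $r : X \to \Gamma$ be definable and bounded
  above.  If $f^{-1}(E)$ is non-empty, then $r$ has a maximum on it.
\end{lemma}
\begin{proof}
  Write $f = F \circ \rho$.  The set $\{(r(x),\rho(x)) : x \in X\}$ is
  arithmetic by Fact~\ref{basics}(\ref{b-gamma}).  Hence
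  $r(f^{-1}(E))$ is arithmetic and bounded above.
\end{proof}

\begin{lemma} \label{max-balls}
  For any definable family of subsets of $\Oo$, there is a finite
  bound on the number of maximal balls of any one radius in any one
  member.
\end{lemma}
\begin{proof}
  By Fact~\ref{basics}(\ref{b-cell}) there are $s, j \in \Nn$ with the
  following property.  Each member $E$ has at most $s$ centers $c$,
  and membership in $E$ is constant on $B_\delta(a)$ whenever $\delta
  \ge v(a-c) + j$ for all of them.  If $B_\delta(a)$ is maximal in
  $E$, then membership is not constant on $B_{\delta-1}(a)$.  So
  $B_\delta(a) \subseteq B_{\delta-j}(c)$ for some center $c$.  There
  are at most $sq^j$ such balls.
\end{proof}

For $\gamma \ge 0$, let $R_\gamma = \Oo/B_\gamma(0)$.  We identify
subsets of $R_\gamma$ with their preimages in $\Oo$, so balls in
$R_\gamma$ have radii in $[0,\gamma]$.  A \emph{box} in $R =
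R_{\gamma_1} \times \cdots \times R_{\gamma_n}$ is a product of balls.
To \emph{split} a box is to replace one factor which is not a point of
$R_{\gamma_i}$ by each of its children, giving $q$ smaller boxes.

\begin{proposition} \label{box-sum}
  Let $f : Z \times R \to \Qq^*$ be constructible.  There is a unique
  constructible function $S_f(z,B)$, where $B$ ranges over boxes in
  $R$, such that
  \begin{itemize}
  \item[(a)] $S_f(z,\{y\}) = f(z,y)$ for $y \in R$;
  \item[(b)] $S_f(z,B) = \sum_{j=1}^q S_f(z,B_j)$ whenever $B$ is
    split into $B_1,\ldots,B_q$.
  \end{itemize}
  If $f \ge 0$, then $S_f \ge 0$.
\end{proposition}
\begin{proof}
  Suppose two solutions differ.  By Lemma~\ref{induction} they differ
  at some $(z,B)$ for which the sum of the radii of $B$ is maximal.
  By (a), $B$ is not a point.  Splitting $B$ contradicts (b).  The
  same argument proves the last assertion.

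  For existence, first let $n = 1$, so $R = R_\gamma$.  Write $f = F
  \circ \rho$.  Let $m(z,B,t,\delta)$ be the number of maximal balls
  of radius $\delta$ in $\{y \in B : \rho(z,y) = t\}$.  This number is
  bounded by Lemma~\ref{max-balls}, so $m$ is a definable function.
  For fixed $(z,B)$ it has bounded support, by
  Fact~\ref{basics}(\ref{b-compact}).  Define
  \begin{equation*}
    S_f(z,B) = \sum_{t,\delta} F(t) \, m(z,B,t,\delta) \,
    q^{\gamma-\delta},
  \end{equation*}
  an arithmetic sum.  By Fact~\ref{basics}(\ref{b-gamma}) and
  compactness, one Presburger formula defines all the functions
  $m(z,B,-,-)$ as its parameters vary.  We can choose these parameters
  as a definable function $c(z,B) \in \Gamma^l$.  Then $S_f(z,B)$ is
  an arithmetic function of $c(z,B)$, so it is constructible.

  Property (a) is clear.  For (b), fix $t$ and let $E = \{y \in B :
  \rho(z,y) = t\}$.  If $E = B$, use $q^{\gamma-\delta} = q \cdot
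  q^{\gamma-\delta-1}$.  Otherwise, the maximal balls of $E$ are
  exactly the maximal balls of the sets $E \cap B_j$.

  Now let $n > 1$.  By induction, sum over the last $n-1$ coordinates
  to get $S'(z,y_1,B')$.  Apply the case $n=1$ to $y_1$, with
  parameters $(z,B')$, to get $S(z,B_1 \times B')$.  This satisfies
  (a), and (b) for splittings of $B_1$.  Fix $z$ and a splitting of
  $B'$ into boxes $B'_j$.  As functions of $B_1$, both $S(z,B_1 \times
  B')$ and $\sum_j S(z,B_1 \times B'_j)$ solve the one-variable
  problem for the function $S'(z,-,B')$.  By uniqueness they are
  equal.
\end{proof}

Write $\sum_{y \in R} f(z,y)$ for $S_f(z,R)$.  By uniqueness, this sum
is linear in $f$, and the characteristic function of a point has sum
$1$.  Uniqueness also shows that the sum can be computed one
coordinate at a time, \emph{in any order}.

\subsection{Quasi-finite sets}
\begin{definition}
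  An interpretable set $Y$ is \emph{quasi-finite} if there is a
  definable surjection $\sigma : W \to Y$ with $W$ a definable subset
  of some $R_\gamma^n$.  For constructible $f$ on $Y$, put
  \begin{equation*}
    \sum_{y \in Y} f(y) = \sum_{a \in W}
    \frac{f(\sigma(a))}{|\sigma^{-1}(\sigma(a))|}, \qquad |Y| =
    \sum_{y \in Y} 1.
  \end{equation*}
  On the right of the first formula, sums and cardinalities are those
  of Proposition~\ref{box-sum}, with functions extended by zero.
\end{definition}

Definable subsets, definable images, and finite products of
quasi-finite sets are quasi-finite.  So are bounded definable subsets
of $\Gamma^k$.  Definable functions from a quasi-finite set to
$\Gamma$ are bounded, by Fact~\ref{basics}(\ref{b-compact}).

\begin{proposition} \label{fubini}
  The sum does not depend on $\sigma$.  It is linear and monotone, it
  is the usual sum when $Y$ is finite, and it depends constructibly on
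  any extra variables of $f$.  Moreover:
  \begin{enumerate}
  \item For a definable map $h : Y \to Y'$ of quasi-finite sets,
    \[ \sum_{y \in Y} f(y) = \sum_{y' \in Y'} \sum_{y \in h^{-1}(y')} f(y). \]
    In particular, definable bijections preserve $|Y|$.
  \item On a bounded definable subset of $\Gamma^k$, the sum agrees
    with the arithmetic sum.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Given two presentations $\sigma$ and $\tau$, sum the function
  \[ \frac{f(\sigma(a))}{|\sigma^{-1}(\sigma(a))| \cdot |\tau^{-1}(\tau(b))|} \]
  over $\{(a,b) : \sigma(a) = \tau(b)\}$ in both orders.  This proves
  independence, and the next assertions follow from
  Proposition~\ref{box-sum}.  Using a product presentation, a sum over
  $Y \times Y'$ can be computed in either order.  Applying this to the
  graph of $h$ gives (1).  For (2), the sum over an interval $[a,t]$
  is constructible in $t$, hence arithmetic in $t$, and it satisfies
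  the recursion which defines the arithmetic sum.  The general case
  follows by (1).
\end{proof}

For non-empty quasi-finite $Y$, let $\mu_Y(D)$ be the real standard
part of $|D|/|Y|$.

\begin{lemma} \label{vc}
  The measure $\mu_Y$ is generically stable.
\end{lemma}
\begin{proof}
  This is the usual proof of the VC theorem; we follow
  \cite[Proposition~7.26]{simon} and \cite{J-fsg}.  Fix a definable
  family $\{D_z\}$ and a rational $\epsilon > 0$.  Let $E$ be the
  definable set of $(\bar a,\bar b) \in Y^s \times Y^s$ such that
  $|\Av(\bar a;D_z) - \Av(\bar b;D_z)| > \epsilon$ for some $z$.

  The group $(\Zz/2)^s$ acts on $Y^{2s}$ by exchanging $a_i$ with
  $b_i$.  By NIP and the Sauer-Shelah lemma, there is $c$ such that
  the family cuts out at most $(2s)^c$ subsets of any $2s$ points.  By
  Hoeffding's inequality, the proportion of group elements moving a
  given point into $E$ is at most $2(2s)^c \exp(-s\epsilon^2/2)$.  For
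  large $s$ this is less than $1/3$.  The action preserves
  cardinalities, so $|E| \le |Y|^{2s}/3$.  By
  Proposition~\ref{fubini}, some fiber $E_{\bar a}$ has size less than
  $|Y|^s/2$.

  For any $z$, Chebyshev's inequality shows that $\Av(\bar b;D_z)$ is
  within $\epsilon$ of $|D_z|/|Y|$ for a proportion at least $1 -
  1/(4s\epsilon^2)$ of the tuples $\bar b$.  For large $s$ this
  exceeds $1/2$, so one such $\bar b$ lies outside $E_{\bar a}$.  Thus
  $\bar a$ satisfies (\ref{approx}) with error $2\epsilon$.
\end{proof}

Consequently every quasi-finite group is fsg, and its invariant
measure is the counting measure.

\section{Definable compactness and fsg} \label{sec-fsg}
Let $G$ be an $n$-dimensional group in standard form.  If $G$ is
definably compact, then any increasing definable family of open sets,
indexed by $\Gamma$ and covering $G$, has $G$ as a member.

\begin{lemma} \label{adjoint}
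  Suppose $G$ is definably compact.  Each $c_g$ has a strict
  derivative $\Ad(g)$ at $0$.  After a linear change of coordinates
  and an increase of $\gamma_0$, the map $\Ad$ is a homomorphism $G
  \to \GL_n(\Oo)$, and
  \begin{equation} \label{conj}
    v\big(c_g(y) - c_g(y') - \Ad(g)(y-y')\big) \ge v(y-y') + 2e
  \end{equation}
  for all $g \in G$ and $y,y' \in N_{\gamma_0}$.  In particular,
  $N_\delta$ is normal in $G$ for $\delta \ge \gamma_0$.
\end{lemma}
\begin{proof}
  The map $c_g$ sends some $N_\delta$ into $N_{\gamma_0}$.  By
  Fact~\ref{basics}(\ref{b-diff}) it is strictly differentiable at
  some $a \in N_\delta$.  Since $c_g(y) = c_g(a)^{-1} \star c_g(a
  \star y)$, it is strictly differentiable at $0$.  By the chain rule,
  $\Ad$ is a homomorphism.  If $g \in N_{\gamma_0}$, then two
  applications of (\ref{add}) give
  \[ v(c_g(y) - c_g(y') - (y-y')) \ge v(y-y') + 2e \]
  on $N_{\gamma_0}$.  So for such $g$ we have $v(\Ad(g) - I) \ge 2e$,
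  and (\ref{conj}) holds.

  The sets $\{g : v(\Ad(g)) \ge -\delta\}$ are therefore unions of
  cosets of $N_{\gamma_0}$, hence open.  They cover $G$, so one of
  them is $G$.  Then
  \[ \Lambda = \{y \in \Mm^n : \Ad(g)y \in \Oo^n \text{ for all } g\} \]
  is an invariant definable $\Oo$-module between $B_\delta(0)$ and
  $\Oo^n$.  It is free of rank $n$, because definable ideals of $\Oo$
  are principal.  Change coordinates so that $\Lambda = \Oo^n$, and
  choose $\gamma_0$ anew.

  For $\delta \ge \gamma_0$, let $O_\delta$ be the set of $g$ for
  which (\ref{conj}) holds on $N_\delta$.  For such $g$, the map $c_g$
  is an isometry of $N_\delta$ into itself.  It follows that
  $O_\delta$ is closed under multiplication.  It contains
  $N_{\gamma_0}$ by the first paragraph, so it is open.  The sets
  $O_\delta$ increase and cover $G$, so some $O_\delta$ is $G$.
  Replace $\gamma_0$ by this $\delta$.
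\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fsg}]
  By Fact~\ref{fsg-facts}(1), we need only compare definable
  compactness with fsg.  Fix $N = N_\delta$ with $\delta \ge
  \gamma_0$.  For $\gamma \ge 0$, let
  \[ W_\gamma = \{x \in B_{-\gamma}(0) \cap G : B_\gamma(x) \subseteq x \star N\}. \]
  This is a bounded union of balls of radius $\gamma$, each inside one
  left coset of $N$.  So its image $Q_\gamma$ in the discrete space
  $G/N$ is quasi-finite.  It is also definably compact, being a
  continuous image of a closed bounded set.  Each coset of $N$ has
  dimension $n$, and so has interior in $\Mm^n$.  Thus the increasing
  family $\{Q_\gamma\}$ covers $G/N$.

  Suppose $G$ is definably compact.  Then $G/N = Q_\gamma$ for some
  $\gamma$, so
  \begin{equation} \label{qf}
    G/N_\delta \text{ is quasi-finite for every } \delta \ge \gamma_0.
  \end{equation}
  By Lemma~\ref{adjoint} we may assume $N$ is normal.  The groups $N$
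  and $G/N$ are fsg, by Fact~\ref{small}(3) and Lemma~\ref{vc}.  Hence
  $G$ is fsg.

  Conversely, suppose $G$ is fsg.  By (\ref{approx}), the preimage of
  some $Q_\gamma$ has positive measure.  So finitely many translates
  of $Q_\gamma$ cover $G/N$, and $G/N$ is definably compact.  Given a
  downward directed definable family of non-empty closed subsets of
  $G$, some coset of $N$ therefore meets every member.  That coset is
  definably compact, so the family has a common point in it.
\end{proof}

\section{The subgroup $H$} \label{sec-H}

\subsection{Rational measures}
Call a measure \emph{rational} if it is generically stable and all its
values are rational numbers.

\begin{lemma} \label{rational}
  Let $\mu$ be a rational measure on $Y$.
  \begin{enumerate}
  \item Let $\{D_z\}$ be a definable family and $r$ an irrational
    number.  Then $\{z : \mu(D_z) > r\}$ is definable, and the values
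    $\mu(D_z)$ avoid a neighborhood of $r$.
  \item If $\rho : Y \to \Gamma^k$ is definable and $\epsilon > 0$,
    then some finite union of fibers of $\rho$ has measure greater
    than $1-\epsilon$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) holds because $\mu(D_z)$ is a continuous function on a
  compact type space.  For (2) we may assume $k = 1$.  Let $\phi(t) =
  \mu\{\rho \le t\}$.  The image of $\phi$ is closed and countable,
  and by (\ref{approx}) it contains $0$ and $1$.  So its complement in
  $[0,1]$ consists of open intervals $(a,b)$ of total length $1$.  For
  each of these intervals, part (1) gives a least $t$ with $\phi(t)
  \ge b$.  Then $\phi(t) = b$ and $\phi(t-1) = a$, so the fiber over
  $t$ has measure $b-a$.
\end{proof}

\begin{definition}
  A definable set $Y \subseteq R_\gamma^n$ is a \emph{tower} of
  \emph{type} $(\delta_1,m_1,\ldots,\delta_n,m_n)$, where $0 \le
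  \delta_i \le \gamma$ and the $m_i$ are positive integers, if the
  following holds.  Let $Y_i$ be the projection of $Y$ to the first
  $i$ coordinates, with $Y_0$ a point.  Then every fiber of $Y_i \to
  Y_{i-1}$ is a disjoint union of $m_i$ balls of radius $\delta_i$.
  The \emph{depth} of the type is $\sum_i \delta_i$.
\end{definition}

Such a tower has cardinality $\prod_i m_i q^{\gamma-\delta_i}$.  Every
definable $D \subseteq R_\gamma^n$ has a \emph{canonical partition}
into towers, obtained as follows.  For $(a,b) \in D$ with $b \in
R_\gamma$, let $\delta_n$ be the radius of the maximal ball around $b$
in the fiber $D_a$.  Let $m_n$ be the number of maximal balls of that
radius in $D_a$.  For each value of $(\delta_n,m_n)$, repeat the
process on the set of $a$ for which that value occurs.  This gives a
definable map $D \to \Gamma^{2n}$ whose non-empty fiber over $t$ is a
tower of type $t$.  The construction is uniform in families, and the
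$m_i$ are bounded by Lemma~\ref{max-balls}.

\begin{lemma} \label{tower}
  If $Y$ is a tower, then $\mu_Y$ is rational.
\end{lemma}
\begin{proof}
  Let $Y$ have type $(\delta_i^0,m_i^0)_i$ and let $D \subseteq Y$ be
  definable.  For a piece of type $(\delta_i,m_i)_i$ in the canonical
  partition of $D$, put $u_i = \delta_i - \delta_i^0$.  Comparing
  fibers gives $u_i \ge -m_i^0$.  By Proposition~\ref{fubini},
  \begin{equation*}
    \frac{|D|}{|Y|} = \sum_{(u,m) \in P} \prod_{i=1}^n
    \frac{m_i}{m_i^0} \, q^{-u_i},
  \end{equation*}
  an arithmetic sum over a Presburger set $P \subseteq \Gamma^{2n}$.
  The terms with some $u_i > j$ contribute $O(q^{-j})$.  So $\mu_Y(D)$
  is the corresponding real series over $P \cap \Zz^{2n}$.  By
  quantifier elimination, this trace is Presburger-definable in $\Zz$:
  a linear inequality with an infinite constant term has constant
  truth value on $\Zz^{2n}$.  For each of the finitely many values of
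  $m$, the set of $u$ is then a finite disjoint union of sets $a + \Nn
  b_1 + \cdots + \Nn b_l$ with linearly independent $b_j \in \Nn^n$
  \cite{ES}.  The series is a finite sum of products of geometric
  series, so it is rational.
\end{proof}

\begin{definition}
  A quasi-finite set $X$ is \emph{residual} if there are a tower $Y$,
  a definable $Y' \subseteq Y$ with $\mu_Y(Y') > 0$, and a definable
  surjection $Y' \to X$ whose fibers all have the same cardinality.
\end{definition}

If $X$ is residual, then $\mu_X$ is rational by Lemma~\ref{tower}.
Moreover $X \times X$ is residual, and so is any definable subset of
$X$ of positive measure.

\begin{lemma} \label{large}
  Let $Q$ be a non-empty quasi-finite set.  There are a residual $X
  \subseteq Q$, a definable map $\rho : Q \to \Gamma^k$, and $C \in
  \Nn$ such that every fiber of $\rho$ has cardinality at most $C|X|$.
\end{lemma}
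\begin{proof}
  Take a presentation $\sigma : W \to Q$ with fibers $W_y$.  Replace
  each $W_y$ by the first piece of its canonical partition.  Now each
  $W_y$ is a tower, whose type is a definable function of $y$.
  Partition $W$ according to the type of $W_{\sigma(a)}$, and then
  partition each part canonically.  This divides $W$ into towers
  $W^s$, indexed by $s$ in a bounded definable subset of some
  $\Gamma^k$.  For $y \in \sigma(W^s)$, the ratio $w(s) = |W^s|/|W_y|$
  depends only on $s$, and it is an arithmetic function of $s$.  Let
  $w(s_0)$ be its maximum.

  Fix $y$.  Partition $W_y$ into the sets $W_y \cap W^s$, and
  partition each of these canonically.  By Lemmas~\ref{tower} and
  \ref{rational}(2), one of the resulting towers has positive measure
  in $W_y$.  So the least depth of these towers differs from the depth
  of $W_y$ by a finite amount.  By saturation, this amount is bounded
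  independently of $y$.  Let $\rho(y)$ be the first $s$ for which $W_y
  \cap W^s$ has a piece of that least depth.  Then there is $\theta
  \in \Qq_{>0}$ with
  \[ |W_y \cap W^{\rho(y)}| \ge \theta |W_y| \quad \text{for all } y. \]
  Summing over $y \in \rho^{-1}(s)$ gives $|\rho^{-1}(s)| \le
  w(s_0)/\theta$.

  The function $y \mapsto |W_y \cap W^{s_0}|$ is constructible, so it
  factors through a definable map $c : Q \to \Gamma^l$.  By
  Lemma~\ref{rational}(2), some fiber $Y'$ of $c \circ \sigma$ on
  $W^{s_0}$ has $|Y'| \ge \theta'|W^{s_0}|$ with $\theta' \in
  \Qq_{>0}$.  Let $X = \sigma(Y')$.  The fibers of $Y' \to X$ are the
  sets $W_y \cap W^{s_0}$, and they have equal size.  Thus $X$ is
  residual, and $|X| \ge \theta' w(s_0)$.
\end{proof}

\subsection{A stabilizer}
From now on, $G$ is a definably compact $M$-definable group of
dimension $n$.  We use coordinates as in Lemma~\ref{adjoint}, which
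need not be defined over $M$.  Fix $\gamma_1 > \gamma_0 + \Nn$ and put
$N = N_{\gamma_1}$.  Then $N \subseteq N_{\gamma_0}^{00}$.  Open
definable subgroups of $G$ are closed, so they are compactly dominated
by Theorem~\ref{thm-fsg}.

The next proof is in the spirit of Hrushovski's stabilizer theorem
\cite{H}.  Rationality is what makes the stabilizer definable.

\begin{proposition} \label{H-exists}
  There is a definable normal subgroup $H$ of $G$, with $N \subseteq
  H^{00}$, such that:
  \begin{enumerate}
  \item There is a definable finite-to-one map from $G/H$ to some
    $\Gamma^k$.
  \item $H/N$ has a residual subset of positive measure.
  \item The measure $\mu_H$ is rational, and $\mu_H(D) =
    \mu_{H/N}(DN/N)$ for definable $D \subseteq H$.
  \item If $H' \le G$ is definable and $G/H'$ has a definable
    finite-to-one map to some $\Gamma^l$, then $H \cap H'$ has finite
    index in $H$.
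  \end{enumerate}
  Properties (1)--(4) pass to definable subgroups of finite index in
  $H$, and one of these subgroups is $M$-definable.
\end{proposition}
\begin{proof}
  The group $Q = G/N$ is quasi-finite by (\ref{qf}).  Take $X$,
  $\rho$, and $C$ from Lemma~\ref{large}.  For definable $D \subseteq
  Q$, let $\nu(D) \in [0,\infty]$ be the standard part of $|D|/|X|$.
  This is finitely additive and invariant under left and right
  translation.

  \emph{Step 1: a definable subgroup $L \le Q$.}  Put
  \[ \lambda(g) = \nu(X \sd gX) = 2 - 2\mu_X(X \cap gX). \]
  Then $\lambda(g^{-1}) = \lambda(g)$ and $\lambda(gh) \le \lambda(g)
  + \lambda(h)$.  Fix an irrational $r \in (0,1)$.  By
  Lemma~\ref{rational}(1), the set $S = \{g : \lambda(g) < r\}$ is
  definable, and $\lambda$ omits $[r,r+\epsilon]$ for some $\epsilon
  \in (0,1)$.  Hence the definable group $L = \{g : Sg = S\}$
  satisfies
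  \[ \{g : \lambda(g) \le \epsilon\} \subseteq L \subseteq S. \]
  We have $\sum_{g \in Q} |X \cap gX| = |X|^2$, and each $g \in S$
  contributes at least $|X|/2$.  So $\nu(L) \le 2$.

  \emph{Step 2: $L$ is large.}  Fix an irrational $\eta \in
  (0,\epsilon/3)$.  Apply Lemma~\ref{rational}(2) to the map $(x,y)
  \mapsto \rho(x^{-1}y)$ on the residual set $X \times X$.  We get a
  finite union $X'$ of fibers of $\rho$ such that $x^{-1}y \in X'$ for
  a set of pairs of measure greater than $1-\eta^2$.  Note that
  $\nu(X') < \infty$.  The set
  \[ X_0 = \{x \in X : \mu_X(X \setminus xX') < \eta\} \]
  is definable by Lemma~\ref{rational}(1).  By
  Proposition~\ref{fubini} and Markov's inequality, $\mu_X(X_0) \ge
  1-\eta$.

  Lemma~\ref{vc}, applied to $X'$, gives a finite $A \subseteq X'$
  such that
  \[ x^{-1}X \cap A = y^{-1}X \cap A \implies
     \nu\big((x^{-1}X \sd y^{-1}X) \cap X'\big) \le \eta. \]
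  Choose a definable $X_1 \subseteq X_0$ of positive measure on which
  $x^{-1}X \cap A$ is constant.  For $x,y \in X_1$, both $x^{-1}X$ and
  $y^{-1}X$ lie in $X'$ up to an error of $\eta$.  Therefore
  \[ \lambda(xy^{-1}) = \nu(x^{-1}X \sd y^{-1}X) \le 3\eta < \epsilon. \]
  Fix $y \in X_1$.  Then $X_2 = X_1y^{-1}$ is a residual subset of
  $L$.  It follows that $\nu(L) > 0$ and $\mu_L(X_2) > 0$.

  Finitely many left translates of $X_2$ cover $L$.  So every value of
  $\mu_L$ is a rational multiple of $\mu_L(X_2)$.  Since $1$ is a
  value, $\mu_L$ is rational.

  \emph{Step 3: the quotient $Q/L$.}  For each $g \in Q$, the map $h
  \mapsto \rho(gh)$ on $L$ has a fiber of positive measure, by
  Lemma~\ref{rational}(2).  By Lemma~\ref{rational}(1) and saturation,
  there is an irrational $\theta > 0$ such that for every $g$ some
  fiber has measure greater than $\theta$.  Let $\rho'(gL)$ be the
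  first value of $\rho$ with such a fiber.  This is a definable
  function on $Q/L$.  Each coset in a fiber of $\rho'$ contributes at
  least $\theta\nu(L)$ to the corresponding fiber of $\rho$.  So the
  fibers of $\rho'$ have at most $C/(\theta\nu(L))$ elements.

  \emph{Step 4: properties (1)--(4).}  Let $H$ be the preimage of $L$
  in $G$.  We have proved (1) and (2).  The group $N_{\gamma_0}/N$ is
  in definable bijection with the tower $R_{\gamma_1-\gamma_0}^n$.  So
  the composite $N_{\gamma_0}/N \to G/H \to \Gamma^k$ has a fiber of
  positive measure.  That fiber is a finite union of cosets of $(H
  \cap N_{\gamma_0})/N$.  Hence $H \cap N_{\gamma_0}$ has finite index
  in $N_{\gamma_0}$, and $H^{00} \supseteq N_{\gamma_0}^{00} \supseteq
  N$.

  For definable $D \subseteq H$, the sets $D$ and $DN$ now have the
  same image in $H/H^{00}$, and so the same measure.  The pushforward
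  of $\mu_H$ to $L$ is $\mu_L$, by uniqueness of invariant measures.
  This proves (3).  For (4), apply Lemma~\ref{rational}(2) to the
  composite $H \to G/H' \to \Gamma^l$ and argue as in the previous
  paragraph.  It is immediate that (1)--(4) pass to definable
  subgroups of finite index; for (2), translate a part of $X_2$ of
  positive measure into the subgroup.

  \emph{Step 5: normality and parameters.}  By (4), every conjugate of
  $H$ contains $H^{00}$.  The intersection of the conjugates is
  definable, so it has finite index in $H$.  Replace $H$ by it.

  Applying (4) to $\alpha(H)$ and $\alpha^{-1}(H)$ shows that
  $\alpha(H)$ is commensurable with $H$ for each $\alpha \in
  \Aut(\Mm/M)$.  Write $H = H_b$ in a definable family.  The statement
  that $H_{b'}$ is a subgroup commensurable with $H$ is a countable
  disjunction of formulas in $b'$.  By compactness it is implied by
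  one formula of $\tp(b/M)$, and so it holds for some $b'$ in $M$.
  Then $H \cap H_{b'}$ has finite index in the $M$-definable group
  $H_{b'}$, and so is $M$-definable.
\end{proof}

\subsection{The quotient}
\begin{fact}[Onshuus and Vicar\'ia \cite{OV}] \label{presburger}
  Every group definable in a model of Presburger arithmetic has an
  abelian subgroup of finite index.
\end{fact}

\begin{lemma} \label{internal}
  Let $Q$ be a quasi-finite group with a definable finite-to-one map
  $\rho : Q \to \Gamma^k$.  Then $Q$ is $\Gamma$-internal and $Q^{00}$
  is torsion-free.
\end{lemma}
\begin{proof}
  Finite unions, finite products, and definable images of
  $\Gamma$-internal sets are $\Gamma$-internal.  Suppose first that
  $Q$ is $\Gamma$-internal, and let $g$ have finite order $j > 1$.
  The set $D$ of those $x$ which come first in $x\langle g \rangle$ is
  definable, has measure $1/j$, and is disjoint from $Dg$.  So $g
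  \notin Q^{00}$.  Thus the second assertion follows from the first.
  We also see that a $\Gamma$-internal quasi-finite group of finite
  exponent is finite, since its $Q^{00}$ is trivial.

  Now let $Q$ be arbitrary.  The fibers of $\rho$ have size at most
  some $m \in \Nn$.  Put $\lambda(h) = \mu_Q\{x : \rho(xh) \ne
  \rho(x)\}$.  This function is subadditive, and $\sum_i (1 -
  \lambda(h_i)) \le m$ for any finite list of distinct $h_i$.  So only
  finitely many $h$ have $\lambda(h) < 1/2$.  Hence $F = \{h :
  \lambda(h) = 0\}$ is a finite subgroup, and $\lambda$ is bounded
  away from $0$ outside $F$.

  The set $\{x : \rho(xg) \ne \rho(xg')\}$ has measure
  $\lambda(g^{-1}g')$.  By Lemma~\ref{vc}, there are $a_1,\ldots,a_s$
  such that this set contains some $a_i$ whenever $g^{-1}g' \notin F$.
  So the tuple $(\rho(a_ig))_i$ determines $gF$, and $Q/F$ is
  $\Gamma$-internal.  The normal core $F_0$ of $F$ is an intersection
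  of finitely many conjugates of $F$.  Hence $Q/F_0$ is
  $\Gamma$-internal too.

  By Fact~\ref{presburger}, some $Q_1$ of finite index in $Q$ has
  abelian image in $Q/F_0$.  The elements of $Q_1$ have at most $b$
  conjugates in $Q$, for some $b \in \Nn$.  Let $E$ be the definable
  set of all elements with at most $b$ conjugates.  The centralizer
  $C(E)$ contains $Q^{00}$, and $C(C(E))$ contains $Q_1$.  So $A =
  C(E) \cap C(C(E))$ is a definable abelian subgroup of finite index.

  Let $j = |F_0|$.  The $j$th power map of $A$ factors through $A/(A
  \cap F_0)$, so its image $A^j$ is $\Gamma$-internal.  Its kernel is
  $\Gamma$-internal modulo a finite group and has finite exponent, so
  it is finite by the first paragraph.  By Proposition~\ref{fubini},
  the index of $A^j$ in $A$ equals the size of this kernel.  Thus $Q$
  is a finite union of translates of $A^j$.
\end{proof}

\section{Getting a $p$-adic Lie group} \label{sec-lie}
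Fix $H$ as in Proposition~\ref{H-exists}, and let $\pi : H \to
H/H^{00}$ be the quotient map.

\begin{lemma} \label{profinite}
  The group $H/H^{00}$ is profinite, and $H$ has a torsion-free
  definable subgroup of finite index.
\end{lemma}
\begin{proof}
  For definable $D \subseteq H$, the number $\mu_H(D \sd gD)$ is the
  Haar measure of $\pi(D) \sd \pi(g)\pi(D)$.  It is a continuous
  function of $\pi(g)$ with rational values, so it vanishes on the
  identity component of $H/H^{00}$.  If $\pi(g) \ne 1$, there is a
  definable $D \supseteq H^{00}$ disjoint from $gD$, and then $\mu_H(D
  \sd gD) > 0$.  So the identity component is trivial.  Thus
  $H/H^{00}$ is profinite, and $H^{00}$ is the intersection of the
  definable subgroups of finite index.

  For $g, x \in H$, put $\Delta_g(x) = (x \star g) - x \in \Mm^n$.
  This is non-zero when $g$ is not the identity.  We claim that for
  non-identity $g \in H^{00}$,
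  \begin{equation} \label{displace}
    v(\Delta_{g^p}(x)) = v(\Delta_g(x)) + e \quad \text{for all $x$
      outside a set of measure zero.}
  \end{equation}
  By Lemma~\ref{rational}(2), all but an arbitrarily small part of $H$
  is covered by finitely many definable sets $E$ of the following
  kind: on $E$, the function $v(\Delta_g)$ has a constant value $t$,
  and $\Delta_g$ is constant modulo $B_{t+e+1}(0)$.  Since $g \in
  H^{00}$, almost every $x \in E$ has $xg, \ldots, xg^{p-1} \in E$.
  For such $x$,
  \[ \Delta_{g^p}(x) = \sum_{i=0}^{p-1} \Delta_g(x \star g^i) \equiv
     p\Delta_g(x) \pmod{B_{t+e+1}(0)}. \]
  This proves (\ref{displace}).

  Fix an irrational $r \in (0,1)$.  For non-identity $g \in H$, let
  $\omega(g)$ be the least $t$ such that $\mu_H\{x : v(\Delta_g(x))
  \le t\} > r$.  By Lemma~\ref{rational}, $\omega$ is a well-defined
  definable function.  By (\ref{displace}), every non-identity $g \in
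  H^{00}$ satisfies
  \[ g^p \text{ is not the identity, and } \omega(g^p) = \omega(g) + e. \]
  By saturation, the same holds in some definable subgroup $U$ of
  finite index.  For non-identity $g \in U$ the elements $g^{p^k}$ are
  then pairwise distinct, so $U$ is torsion-free.
\end{proof}

\begin{lemma} \label{powers}
  There is a definable subgroup $G_1$ of finite index in $G$ with the
  following properties for every prime $\ell$.
  \begin{enumerate}
  \item If $x \in G_1$ and $\delta \ge \gamma_0$, then the $\ell$th
    power map sends $xN_\delta$ onto $x^\ell N_{\delta+v(\ell)}$.
  \item The $\ell$th power map is injective on each torsion-free
    subgroup of $G_1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The set $G_0 = \{x : v(\Ad(x) - I) \ge 2e\}$ is a subgroup of finite
  index.  For $x \in G_0$ and $y \in N_\delta$, we have $(x \star
  y)^\ell = x^\ell \star \phi(y)$, where
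  \[ \phi(y) = c_{x^{1-\ell}}(y) \star \cdots \star c_{x^{-1}}(y) \star y. \]
  By (\ref{add}) and (\ref{conj}),
  \begin{equation} \label{pow}
    v(\phi(y) - \phi(y') - \ell(y-y')) \ge v(y-y') + 2e.
  \end{equation}
  As $v(\ell) \le e$, Fact~\ref{basics}(\ref{b-contract}) applies to
  $y \mapsto y - \phi(y)/\ell$.  So $\phi$ maps $N_\delta$ bijectively
  onto $N_{\delta+v(\ell)}$.  This proves (1) for all $x \in G_0$.

  Let $Z = \ker(\Ad)$.  For $z \in Z$ and $\delta \ge \gamma_0$, put
  \[ \eta(\delta) = \min\{v(c_z(y) - y) : y \in N_\delta\} - \delta
     \in \Gamma \cup \{\infty\}. \]
  Taking $x$ to be the identity in (\ref{pow}), we see that the $p$th
  power map is a bijection $N_\delta \to N_{\delta+e}$ which adds $e$
  to the valuation of every difference.  It commutes with $c_z$, so
  $\eta(\delta+e) = \eta(\delta)$.  By induction in $\Gamma$, the
  function $\eta$ is constant on $\gamma_0 + e\Gamma_{\ge 0}$.  But
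  $\eta(\delta) \to \infty$, because $c_z$ has derivative $I$.  Hence
  $\eta(\gamma_0) = \infty$, which means that $z$ centralizes
  $N_{\gamma_0}$.

  The conjugacy class of $z$ therefore has dimension $0$ and is
  finite.  So $G^{00}$ centralizes $Z$, and the centralizer $C_G(Z)$
  has finite index.  Put $G_1 = G_0 \cap C_G(Z)$.

  Suppose $x,y$ lie in a torsion-free subgroup of $G_1$ and $x^\ell =
  y^\ell$.  Let $A = \Ad(x)$ and $B = \Ad(y)$.  Then
  \[ 0 = A^\ell - B^\ell = \sum_{i=0}^{\ell-1} A^i(A-B)B^{\ell-1-i}. \]
  The right side differs from $\ell(A-B)$ by a matrix of valuation at
  least $v(A-B) + 2e$.  This forces $A = B$.  Then $z = x^{-1}y$ lies
  in $Z$ and commutes with $x$.  So $z^\ell$ is the identity, and $x =
  y$.
\end{proof}

\begin{fact}[Lazard; see \cite{DDMS}] \label{lazard}
  Let $P$ be a pro-$p$ group.  Write $P^{\{m\}}$ for the set of $m$th
  powers.
  \begin{enumerate}
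  \item If there is $s$ such that the closed subgroup generated by
    $P^{\{p^k\}}$ has index at most $p^{sk}$ for all $k$, then $P$ is
    a Lie group over $\Qq_p$ \cite[Proposition~1.14, Theorem~3.16,
    Corollary~8.33]{DDMS}.
  \item If $P$ is a Lie group of dimension $D$ over $\Qq_p$, then it
    has an open normal subgroup $P_0$ in which $P_0^{\{p^k\}}$ is a
    subgroup of index $p^{Dk}$ for all $k$ \cite[Theorem~3.6,
    Corollary~4.3, Theorem~8.36]{DDMS}.
  \end{enumerate}
\end{fact}

\begin{proposition} \label{Qp-lie}
  The group $H/H^{00}$ is a Lie group over $\Qq_p$ of dimension $nd$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{profinite}, choose a torsion-free definable subgroup
  $U \le H \cap G_1$ of finite index in $H$.  Then $U \supseteq H^{00}
  \supseteq N$.  It suffices to treat the open subgroup $P =
  U/H^{00}$.

  Let $\ell \ne p$ be prime.  By Lemma~\ref{powers}, the $\ell$th
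  power map induces an injection from $U/N$ to itself.  This set is
  quasi-finite, so the injection is onto by
  Proposition~\ref{fubini}.  Hence the $\ell$th power map is onto in
  every finite continuous quotient of $P$.  These quotients therefore
  have order prime to $\ell$, and $P$ is a pro-$p$ group.

  Again by Lemma~\ref{powers}, the set of $p^k$th powers in $U$ is a
  union of exactly $|U/N|$ cosets of $N_{\gamma_1+ke}$.  Each coset of
  $N$ contains $q^{nke} = p^{ndk}$ such cosets.  So this set has
  measure $p^{-ndk}$ in $U$.  By Fact~\ref{fsg-facts}(2), the set
  $P^{\{p^k\}}$ has Haar measure $p^{-ndk}$.  The closed subgroup it
  generates has index at most $p^{ndk}$.  By Fact~\ref{lazard}(1), $P$
  is a Lie group over $\Qq_p$, say of dimension $D$.

  Take $P_0$ as in Fact~\ref{lazard}(2), of index $p^c$.  For $k \ge
  c$,
  \[ P_0^{\{p^k\}} \subseteq P^{\{p^k\}} \subseteq P_0^{\{p^{k-c}\}}. \]
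  Comparing Haar measures as $k \to \infty$ gives $D = nd$.
\end{proof}

\section{Lie groups over $K$, and the structure theorem} \label{sec-end}
We keep the same $H$.

\begin{lemma} \label{param}
  Suppose $T$ has definable Skolem functions.  Then there is a
  definable map $\phi : \Oo^m \to H$, for some $m$, such that
  $\mu_H(\phi(B)) > 0$ for every ball $B \subseteq \Oo^m$ of finite
  radius.
\end{lemma}
\begin{proof}
  Let $Y' \to X$ present the residual set of
  Proposition~\ref{H-exists}(2).  By Lemma~\ref{rational}(2), the
  canonical partition of $Y'$ has a piece $Y_0 \subseteq R_\gamma^m$
  of positive measure.  The restriction $\sigma : Y_0 \to H/N$ takes
  sets of positive measure to sets of positive measure.

  Let $\delta_1,\ldots,\delta_m$ be the radii of the tower $Y_0$, and
  regard $Y_0$ as a subset of $\Oo^m$.  Use Skolem functions to choose
  the center $c_i(x_1,\ldots,x_{i-1})$ of a ball of radius $\delta_i$
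  in each fiber at level $i$.  Take $t_i$ of valuation $\delta_i$, and
  define $\xi : \Oo^m \to Y_0$ recursively by
  \[ \xi_i(u) = c_i(\xi_1(u),\ldots,\xi_{i-1}(u)) + t_iu_i. \]
  Let $B$ have finite radius $k$.  Counting one coordinate at a time,
  the image of $\xi(B)$ in $R_\gamma^m$ has cardinality at least
  $\prod_i q^{\gamma-\delta_i-k}$.  So it has positive measure in
  $Y_0$.  Let $\phi(u)$ be a definably chosen element of the coset
  $\sigma(\xi(u))$, and apply Proposition~\ref{H-exists}(3).
\end{proof}

\begin{proposition} \label{K-big}
  If $T$ has definable Skolem functions, then some open subgroup of
  $H/H^{00}$ is an $n$-dimensional Lie group over $K$.
\end{proposition}
\begin{proof}
  Take $\phi$ from Lemma~\ref{param}.  Call $c \in \Oo_K^m$
  \emph{good} if $\phi(\st^{-1}(c))$ lies in one coset of $H^{00}$.
  By Proposition~\ref{Qp-lie}, $H$ has only countably many definable
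  subgroups $U$ of finite index, and their intersection is $H^{00}$.
  For each $U$, compact domination of $(\Oo^m,+)$ shows that $\phi$
  sends almost every fiber of $\st$ into one coset of $U$.  So almost
  every $c$ is good.

  Fix $a \in \Oo^m$ with $\st(a)$ good, and put $D_\delta =
  \phi(B_\delta(a))$.  For $k \in \Nn$, the set $D_k$ has positive
  measure, so it contains a coset of $H^{00}$.  By saturation, for
  each $U$ some $D_k$ lies in one left coset of $U$.  Hence
  \[ H^{00} = \bigcap_{k \in \Nn} D_k^{-1}D_k. \]
  The family $\{D_\delta\}$ is definable, so this shows that $H^{00}$
  is definable in $\Msh$.

  The set of good points is therefore $\Kk$-definable.  Its complement
  is null, so it has no interior, and is nowhere dense by
  Lemma~\ref{K-pmin} and Fact~\ref{basics}(\ref{b-dim}).  Take a ball
  $B_0$ of good points.  Then $\phi$ induces a continuous map $B_0 \to
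  H/H^{00}$ which is definable in $\Msh$.  Its image is
  $\pi(\phi(\st^{-1}(B_0)))$.  This has interior, because
  $\phi(\st^{-1}(B_0))$ is a definable set of positive measure.

  Among all continuous $\Msh$-definable maps $\psi : S \to H/H^{00}$
  with $\Kk$-definable domain and non-meager image, choose one with $r
  = \dim(S)$ minimal.  By Fact~\ref{basics}(\ref{b-dim}) we may assume
  that $S$ is open in $K^r$.  Any infinite fiber of $\psi$ has a
  coordinate projection containing a ball.  So it meets one of the
  countably many hyperplanes $x_i = b$, with $b$ in a fixed countable
  dense subset of $K$.  By minimality of $r$, the infinite fibers
  together have meager image.  Discard them, and definably choose one
  point from each finite fiber.  We get a $\Kk$-definable $S'
  \subseteq S$ with non-meager image on which $\psi$ is injective.

  The interior of $S'$ is a countable union of balls, and the rest of
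  $S'$ has dimension less than $r$.  So some ball $B_1 \subseteq S'$
  has non-meager image.  As $B_1$ is compact, $\psi$ maps it
  homeomorphically onto a closed non-meager set.  That set contains a
  coset $hV$ of an open subgroup $V$.  Transporting the group law of
  $V$ along $x \mapsto h^{-1}\psi(x)$ gives a $\Kk$-definable
  topological group on an open subset of $B_1$.  By Lemma~\ref{K-lie},
  $V$ has an open subgroup which is an $r$-dimensional Lie group over
  $K$.  Its dimension over $\Qq_p$ is $rd$, so $r = n$ by
  Proposition~\ref{Qp-lie}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  Start with $H$ from Proposition~\ref{H-exists}.  If $U \le H$ is
  definable of finite index, then all its $G$-conjugates contain
  $H^{00}$.  So the normal core of $U$ in $G$ again has finite index
  in $H$.  We may therefore shrink $H$ by a finite index, keeping it
  normal, so that it is $M$-definable.  If $T$ has definable Skolem
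  functions, we may also arrange that $H/H^{00}$ lies in the open
  subgroup given by Proposition~\ref{K-big}.  This proves (5).

  The group $H$ contains $N$, so it is open.  Part (2) follows from
  Theorem~\ref{thm-fsg} and Proposition~\ref{Qp-lie}.  Part (4) is
  Proposition~\ref{H-exists}(4).  The group $G/H$ is quasi-finite, and
  it is $\Gamma$-internal by Lemma~\ref{internal}.  Its image in
  $\Gamma^k$ is bounded.  So (1) follows from
  Fact~\ref{basics}(\ref{b-gamma}) and Fact~\ref{presburger}.

  For (3), the inclusion $H^{00} \subseteq G^{00} \cap H$ holds for
  any definable subgroup.  Conversely, let $U$ be a definable subgroup
  of finite index in $H$ which is normal in $G$.  Lemma~\ref{internal}
  applies to $G/U$, so $(G/U)^{00} = G^{00}U/U$ is torsion-free.  It
  therefore meets the finite group $H/U$ trivially, which gives
  $G^{00} \cap H \subseteq U$.  By Lemma~\ref{profinite} and the first
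  paragraph, the intersection of these subgroups $U$ is $H^{00}$.
  Thus $G^{00} \cap H = H^{00}$.  The exact sequence follows, since
  $(G/H)^{00} = G^{00}H/H$.
\end{proof}

\end{document}
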